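\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\arsinh}{arsinh}

\title{When Are Threshold Policies Optimal in\\ Dynamic Bipartite Matching Models?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demand and supply items arrive in pairs at the nodes of a bipartite graph and incur linear holding costs until they are matched along an edge. Cadas, Doncel and Bu\v{s}i\'c proved that a threshold policy is optimal on the $N$-shaped graph. They conjectured the same for the $W$-shaped graph when the middle node costs no more than the extreme nodes. We prove this conjecture for the discounted cost and the average cost problems, and we give the average cost in closed form. More generally, we determine all the connected graphs and positive costs for which a threshold policy is optimal for every stable arrival distribution and every discount factor. They are the complete graphs and two explicit families obtained by duplicating nodes of the $N$-shaped and $W$-shaped graphs. In every other case, no fixed number of linear inequalities in the queue lengths can describe when an optimal policy waits, even if their coefficients depend on the arrival rates and the discount factor.
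\end{abstract}

\section{Introduction}

Dynamic bipartite matching models describe systems in which two populations arrive at random and leave in compatible pairs. They were introduced under the first come, first served discipline in \cite{CKW}, and their stability under general policies was studied in \cite{BGM}. We consider the problem of choosing the matchings so as to minimize holding costs. Matching a pair saves its cost at once, but it may use up items that would later have served less flexible classes. A threshold policy deals with this by keeping fixed safety stocks.

For general graphs, the known optimal policies are optimal in an asymptotic sense. Gurvich and Ward \cite{GW} treat a finite horizon. Bu\v{s}i\'c and Meyn \cite{BM} obtain bounded regret in heavy traffic from a one-dimensional workload relaxation, which they relate to the inventory model of Clark and Scarf \cite{CS}. This approach was recently extended to non-bipartite graphs \cite{NBM}.

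The closest work is that of Cadas, Doncel and Bu\v{s}i\'c \cite{CDB,CDB22}. They prove that a threshold policy is exactly optimal on the $N$-shaped graph, and on a complete graph minus one edge when interchangeable nodes have equal costs. They also show that sufficiently expensive extreme edges have priority. In \cite[Section 6]{CDB} they conjecture that two constant thresholds are optimal on the $W$-shaped graph with expensive extreme nodes, and they leave arbitrary graphs open. Optimal policies with \emph{state-dependent} thresholds were obtained by Hu and Zhou \cite{HZ} under Monge-type conditions, and by Jean and Moyal \cite{JM} for the $N$-shaped graph with single arrivals.

In this paper we find the exact range of validity of the threshold structure (Theorem~\ref{thm:main}).
\begin{itemize}
\item We prove that constant thresholds are optimal for two families of models. The first contains the $N$-shaped graph and the complete graphs minus one edge treated in \cite{CDB}. The second contains the $W$-shaped graph of the conjecture. Both allow any number of extreme nodes with different costs.
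\item We prove that, apart from complete graphs, there are no other cases. For every other graph and cost vector, the boundary between waiting and matching in the discounted problem becomes curved in a suitable heavy-traffic limit.
\end{itemize}

The first part adapts the induced penalty decomposition of Clark and Scarf \cite{CS}, in the form of Karush's lemma \cite{Kar}. The way in which a node serves several extreme nodes is the multilevel rationing known from make-to-stock queues \cite{Ha,VKD}. The second part uses $L^\natural$-convexity \cite{Mur}, as in \cite{Zip,HZ}, and a discrete relative of the finite-fuel problem of Bene\v{s}, Shepp and Witsenhausen \cite{BSW}.

Section~\ref{sec:model} gives the model and the main theorem. Section~\ref{sec:NW} treats the two families, and Section~\ref{sec:general} all the other models. Section~\ref{sec:conclusion} concludes. The boundaries used in Section~\ref{sec:general} are computed in the appendices.

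\section{Model Description}\label{sec:model}

We use the model of \cite{CDB}. Let $G=(\mathcal D\cup\mathcal S,\mathcal E)$ be a finite connected bipartite graph with at least one edge. Each node $k$ has a cost $c_k>0$, and $c(x)=\sum_kc_kx_k$. The states are the vectors $x\in\N^{\mathcal D\cup\mathcal S}$ with as many demand items as supply items. In each slot, independently of the past, a demand item $i$ and a supply item $j$ arrive with probability $\alpha_i\beta_j$. We write $A$ for the arrival vector. The rates $(\alpha,\beta)$ are \emph{stable} if they are positive and every nonempty proper subset of $\mathcal D$ or of $\mathcal S$ has a strictly smaller total rate than its neighborhood \cite{BGM}.

Let $X(n)$ be the state after the arrivals of slot $n$. The controller removes a matching $u(n)\in U_{X(n)}$, where $U_x$ is the set of nonnegative integer combinations $u\le x$ of incidence vectors of edges. Then $X(n+1)=X(n)-u(n)+A(n+1)$. For $\theta\in(0,1)$, the discounted cost and the average cost of a policy $\pi$ are
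\[
v^\pi_\theta(x)=\sum_{n\ge0}\theta^n\,\E^\pi_x c(X(n)),\qquad
g^\pi(x)=\limsup_{T\to\infty}\frac1T\sum_{n<T}\E^\pi_x c(X(n)).
\]
A policy is optimal if it is optimal from every initial state. A stationary policy is given by a decision rule $x\mapsto u(x)\in U_x$.

Two nodes are \emph{twins} if they have the same neighbors, and a \emph{group} is a maximal set of twins. Keeping one node from each group gives the \emph{reduced graph} $\bar G$, which is connected and has no twins.

\begin{definition}[Threshold rule]
A threshold rule is given by an ordering of the edges and, for each edge $e$, one of its endpoints and a number $t_e\in\N$. The rule visits the edges in order. On $e$, it matches pairs one at a time as long as both queues are nonempty and the group of the chosen endpoint holds more than $t_e$ items.
\end{definition}

The negative part of our result applies to a much larger class of rules.

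\begin{definition}[Linear tests]
A decision rule \emph{waits} at $x$ if $u(x)=0$. It \emph{uses $K$ tests} if there are $K$ real affine functions of $x$ whose signs determine whether it waits at $x$.
\end{definition}

Nothing is required of the matchings that such a rule makes when it does not wait. A threshold rule uses $|\mathcal D|+|\mathcal S|+|\mathcal E|$ tests.

\begin{definition}[Types $N$ and $W$]
The pair $(G,c)$ is of \emph{type $N$} if its groups form a path $P-S_0-D_0-R$, the nodes of $S_0$ have a common cost $c_s$, the nodes of $D_0$ have a common cost $c_d$, and
\begin{equation}\label{eq:N}
(c_d-p)(\bar p-p)\le(c_s+p)(p+r),\qquad (c_s-r)(\bar r-r)\le(c_d+r)(p+r).
\end{equation}
Here $p,\bar p$ are the smallest and largest costs in $P$, and $r,\bar r$ are those in $R$.

It is of \emph{type $W$} if its groups form a path $P-H-M-\tilde H-\tilde P$, the cost is constant on each of $H$, $M$ and $\tilde H$, and no node of $P\cup\tilde P$ costs less than the cost $c_M$ of the nodes of $M$. The group $M$ may be on either side of the graph.
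\end{definition}

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $G$ is complete bipartite, or $(G,c)$ is of type $N$ or of type $W$.
\item[(b)] For all stable rates, each discounted cost problem and the average cost problem have an optimal stationary policy given by a threshold rule.
\item[(c)] There is a $K$ such that, for all stable rates and all $\theta\in(0,1)$, the discounted cost problem has an optimal stationary policy that uses $K$ tests.
\end{itemize}
\end{theorem}

The following special cases can be read off from (a).

\begin{corollary}\label{cor}
Property (b) holds
\begin{enumerate}
\item on the $W$-shaped graph $d_1-s_1-d_2-s_2-d_3$ if and only if $c_{d_2}\le\min(c_{d_1},c_{d_3})$;
\item on a complete graph minus one edge if and only if twins have equal costs;
\item for unit costs if and only if one side of $G$ has at most two groups;
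\item for all positive costs if and only if $G$ is complete bipartite or is the $N$-shaped graph.
\end{enumerate}
\end{corollary}

\subsection{Preliminaries}

It is convenient to charge each slot the cost of the state left \emph{after} the matching. Since $c$ is linear, this changes both criteria by an increasing affine map that does not depend on the policy. The dynamic programming operator becomes
\[
L^\theta v(x)=\min_{u\in U_x}\big\{c(x-u)+\theta\,\E v(x-u+A)\big\}.
\]
The action sets are finite and only two items arrive per slot, so the standard theory applies \cite[Section 6.10]{Put}. The optimal discounted cost $J$ solves $J=L^\theta J$ and is the pointwise limit of the iterates of $L^\theta$ started at $0$. A stationary policy is optimal if and only if it attains the minimum in $L^\theta J$ at every state. These facts do not need stability. The convergence at each state is uniform in the rates, so $J(x)$ is continuous in $(\alpha,\beta)$.

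\begin{lemma}\label{lem:relax}
Let $\mathcal X$ be a set of states closed under arrivals and matchings. Let $\hat J$ have at most linear growth on $\mathcal X$ and satisfy $\hat J(x)\le c(x-u)+\theta\E\hat J(x-u+A)$ for all $x\in\mathcal X$ and $u\in U_x$. Then $\hat J\le J$ on $\mathcal X$. If each $x$ in a subset $\mathcal X'$ has a matching $u$ that gives equality and satisfies $x-u+A\in\mathcal X'$ almost surely, then $\hat J=J$ on $\mathcal X'$.
\end{lemma}

\begin{proof}
Iterate the inequality along any policy, and the equality along the given matchings. The remainder $\theta^n\E\hat J(X(n))$ tends to $0$.
\end{proof}

We write $y^\pm=\max(\pm y,0)$ and $\Delta g(y)=g(y)-g(y-1)$. Let $g:\Z\to\mathbb R$ be convex, with $\Delta g(y)\le0$ for some $y$. Put
\[
t(g)=\sup\{y:\Delta g(y)\le0\}\in\Z\cup\{\infty\},\qquad g^\downarrow(y)=g(\min(y,t(g))),\qquad g^\uparrow=g-g^\downarrow .
\]
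Then $\Delta g^\uparrow=(\Delta g)^+$ and $\Delta g^\downarrow=-(\Delta g)^-$, so both functions are convex. Karush's lemma \cite{Kar} states that, for $a\le b$,
\begin{equation}\label{eq:karush}
\min_{a\le y\le b}g(y)=g^\uparrow(a)+g^\downarrow(b),
\end{equation}
and that the minimum is attained at the median $\med(a,t(g),b)$. It follows by considering the three positions of $t(g)$ relative to $[a,b]$.

\section{Graphs of Types $N$ and $W$}\label{sec:NW}

Throughout this section $(G,c)$ is of type $N$ or $W$, and the rates are stable. We show that the value function is a sum of convex functions of one variable, and we obtain the thresholds as minimizers of such functions.

\subsection{Value Function Properties}

The items of an inner group are interchangeable, so we merge each inner group into one node. The result is a tree with two \emph{hubs}, the nodes that carry the leaves. The hubs are adjacent in type $N$, and they are joined through the middle node in type $W$. Our rules will have their thresholds on the hubs. Such a rule gives a threshold rule on $G$ when each edge is replaced by the block of edges that it represents.

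Consider one hub. Let $\gamma$ be its cost, and number its leaves $1,\dots,k$ so that their costs satisfy $p_1\ge\dots\ge p_k$. Define
\[
y_i=x_{\rm hub}-x_1-\dots-x_i,\qquad 1\le i\le k.
\]
A tilde marks the same objects for the other hub, which has $l$ leaves. All the definitions and statements below apply to both hubs. We have
\begin{equation}\label{eq:Y}
y_1\ge\dots\ge y_k,\qquad \tilde y_1\ge\dots\ge\tilde y_l,\qquad
\begin{cases}y_k=\tilde y_l&\text{in type }N,\\ y_k+\tilde y_l\ge0&\text{in type }W.\end{cases}
\end{equation}
In type $W$, $y_k+\tilde y_l$ is the length of the middle queue. No matching increases any of these coordinates. An arrival adds $\xi_i$ to $y_i$, where $\xi_1\ge\dots\ge\xi_k$. We write $\xi=\xi_k$. Stability, applied to the set of leaves, gives $\E\xi>0$.

Put $p_{k+1}=\tilde p_{l+1}=c_M$ in type $W$, and $p_{k+1}=\tilde p_{l+1}=0$ in type $N$. Since $x_{\rm hub}\ge y_1^+$,
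\begin{equation}\label{eq:h}
c(x)\ge(\gamma+p_1)y_1^+-\sum_{i=1}^k(p_i-p_{i+1})y_i+(\tilde\gamma+\tilde p_1)\tilde y_1^+-\sum_{i=1}^l(\tilde p_i-\tilde p_{i+1})\tilde y_i .
\end{equation}
Equality holds when neither hub can be matched with its first leaf.

Let $(k',l')=(k,l)$ in type $W$, and $(k',l')=(k-1,l-1)$ in type $N$.

\begin{definition}[Separability property]
A function $v$ belongs to $V^\sigma$ if
\[
v(x)=\sum_{i=1}^{k'}v_i(y_i)+\sum_{i=1}^{l'}\tilde v_i(\tilde y_i)+v_*(y_k),
\]
where all the terms are convex and nonincreasing on $\Z$, and $v_*$ is present only in type $N$. We write $S=-\sum_{i=1}^{k'}\Delta v_i$, a nonnegative and nonincreasing function of one variable. In type $N$ we also require
\begin{equation}\label{eq:dom}
-\Delta v_*\ge\lambda S\quad\text{and}\quad-\Delta v_*\ge\tilde\lambda\tilde S,\qquad\text{where}\quad
\lambda=\frac{(\tilde\gamma-p_k)^+}{\gamma+p_k},\quad\tilde\lambda=\frac{(\gamma-\tilde p_l)^+}{\tilde\gamma+\tilde p_l}.
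\end{equation}
\end{definition}

In this notation, \eqref{eq:N} says that $\lambda(p_1-p_k)\le p_k+\tilde p_l$, and likewise for the other hub.

\subsection{Optimal decision rule}

Fix $v\in V^\sigma$. Let $g_0(y)=(\gamma+p_1)y^+$ and
\begin{align}
g_i(y)&=g_{i-1}^\uparrow(y)-(p_i-p_{i+1})y+\theta\,\E v_i(y+\xi_i),&&1\le i\le k',\label{eq:gi}\\
g_*(y)&=g_{k-1}^\uparrow(y)+\tilde g_{l-1}^\uparrow(y)-(p_k+\tilde p_l)y+\theta\,\E v_*(y+\xi)&&\text{in type }N.\label{eq:gstar}
\end{align}
These functions are convex, and $\Delta g_i\le(\Delta g_{i-1})^+-(p_i-p_{i+1})$. With $t_i=t(g_i)$, induction gives
\begin{equation}\label{eq:order}
0=t_0\le t_1\le\dots\le t_{k'},\qquad (\Delta g_i(y))^+\le(\gamma+p_{i+1})\ind{y>0}.
\end{equation}
In type $W$, the last step uses $p_k\ge c_M$.

Let $S'=\sum_{i=1}^{k'}(\Delta g_i)^-$, which vanishes for $y>t_{k'}$. Take differences in \eqref{eq:gi}, sum over $i$, and use $\xi_i\ge\xi$. This gives
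\begin{equation}\label{eq:tel}
S'(y)-(\Delta g_{k'}(y))^+\le(p_1-p_{k'+1})\ind{y\le0}-(\gamma+p_{k'+1})\ind{y>0}+\theta\,\E S(y+\xi).
\end{equation}

\begin{lemma}\label{lem:N}
In type $N$, we have $t(g_*)\ge t_{k-1}$ and $(\Delta g_*)^-\ge\lambda S'$.
\end{lemma}

\begin{proof}
Let $y\le t_{k-1}$, so that $(\Delta g_{k-1}(y))^+=0$. Then
\begin{align*}
-\Delta g_*(y)&\ge(p_k+\tilde p_l)\ind{y\le0}-(\tilde\gamma-p_k)\ind{y>0}-\theta\,\E\Delta v_*(y+\xi)\\
&\ge\lambda\big[(p_1-p_k)\ind{y\le0}-(\gamma+p_k)\ind{y>0}+\theta\,\E S(y+\xi)\big]\ge\lambda S'(y)\ge0 .
\end{align*}
The first inequality uses \eqref{eq:order} for the other hub, the second uses \eqref{eq:N} and \eqref{eq:dom}, and the third is \eqref{eq:tel}. For $y>t_{k-1}$ we have $S'(y)=0$.
\end{proof}

In type $N$ we set $t_k=\tilde t_l=t(g_*)$. In both types we now have $0=t_0\le\dots\le t_k\le\infty$.

\begin{proposition}\label{prop:rule}
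The minimum in $L^\theta v(x)$ is attained by the following rule. First, for $i=1,\dots,k$, each hub is matched with its leaf $i$ as long as the hub holds more than $t_{i-1}$ items. Then each hub is matched along its remaining edge as long as it holds more than $t_k$ items. Moreover,
\begin{equation}\label{eq:Lv}
L^\theta v(x)=\sum_{i=1}^{k'}g_i^\downarrow(y_i)+\sum_{i=1}^{l'}\tilde g_i^\downarrow(\tilde y_i)+
\begin{cases}g_*^\downarrow(y_k)&\text{in type }N,\\ \tilde g_l^\uparrow(-y_k)+g_k^\uparrow(-\tilde y_l)&\text{in type }W.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
We obtain a lower bound on $L^\theta v(x)$ by replacing $c$ with the right side of \eqref{eq:h} and minimizing over all $(y',\tilde y')\le(y,\tilde y)$ that satisfy \eqref{eq:Y}. Minimize successively over $y_i'\in[y_{i+1}',y_i]$ for $i=1,\dots,k-1$. At step $i$, the terms that involve $y_i'$ add up to $g_i(y_i')$. By \eqref{eq:karush}, their minimum is $g_i^\uparrow(y_{i+1}')+g_i^\downarrow(y_i)$, attained at
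\begin{equation}\label{eq:med}
y_i'=\med(y_{i+1}',t_i,y_i).
\end{equation}
Do the same for the other hub. In type $N$ it remains to minimize $g_*(y_k')$ over $y_k'\le y_k$. The minimum is $g_*^\downarrow(y_k)$, attained at $y_k'=\min(y_k,t_k)$.

In type $W$, write $a=y_k$ and $b=\tilde y_l$. It remains to minimize $g_k(a')+\tilde g_l(b')$ subject to $a'\le a$, $b'\le b$ and $a'+b'\ge0$. These constraints imply $a'\in[-b,a]$ and $b'\in[-a,b]$. The minimum over this rectangle is attained at
\begin{equation}\label{eq:ab}
a'=\med(-b,t_k,a),\qquad b'=\med(-a,\tilde t_l,b).
\end{equation}
This point satisfies $a'+b'\ge0$. That is clear if $a'=a$ or $b'=b$, and otherwise $a'\ge t_k\ge0$ and $b'\ge\tilde t_l\ge0$. By \eqref{eq:karush}, the lower bound is therefore the right side of \eqref{eq:Lv}.

We check that the rule reaches this minimizer. The thresholds are nondecreasing. Hence, after serving leaves $1,\dots,i$, the hub holds more than $t_i$ items if and only if $y_i>t_i$, and in that case these leaves are empty and the hub holds $y_i$ items.

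Take $i=k$. In type $N$, the rule matches $(y_k-t_k)^+$ pairs on the central edge, as required. In type $W$, \eqref{eq:ab} gives $a-a'=\min(a+b,(a-t_k)^+)$, and similarly for $b-b'$. The sum of these two numbers is at most the middle queue $a+b$, so they are the numbers of pairs that the rule matches.

For $i<k$ we verify \eqref{eq:med} by downward induction.
\begin{itemize}
\item If $y_i\le t_i$, the hub makes no matching after leaf $i$, and $y_i'=y_i$.
\item If $y_{i+1}\le t_i<y_i$, the hub stops at $t_i$ items while serving leaf $i+1$, and $y_i'=t_i$.
\item If $t_i<y_{i+1}$, leaf $i+1$ is emptied, and $y_i'=y_{i+1}'\ge\min(y_{i+1},t_{i+1})\ge t_i$.
\end{itemize}
Finally, since $t_0=0$, the state left by the rule gives equality in \eqref{eq:h}.
\end{proof}

\subsection{Value Function Property Preservation}

\begin{lemma}\label{lem:pres}
If $v\in V^\sigma$, then $L^\theta v\in V^\sigma$. The thresholds associated with the iterates of $L^\theta$ started at $0$ are bounded by a constant that depends neither on the iteration nor on $\theta$.
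\end{lemma}

\begin{proof}
Each term of \eqref{eq:Lv} is a convex nonincreasing function of one coordinate, and \eqref{eq:dom} is preserved by Lemma~\ref{lem:N}. This proves the first assertion.

Put $\Sigma=S$ in type $W$, and $\Sigma=S+\tilde S-\Delta v_*$ in type $N$. Let $\Sigma^{\rm new}$ be the same function for $L^\theta v$. It vanishes for $y>t_k$. We claim that, for $y\le t_k$,
\begin{equation}\label{eq:Sigma}
0\le\Sigma^{\rm new}(y)\le C\ind{y\le0}-\gamma\ind{y>0}+\E\Sigma(y+\xi),
\end{equation}
where $C$ depends only on the costs. In type $W$, we have $\Sigma^{\rm new}(y)=S'(y)+(\Delta\tilde g_l(1-y))^+$, and the claim follows from \eqref{eq:tel} and \eqref{eq:order}. In type $N$, we have $\Sigma^{\rm new}(y)=S'(y)+\tilde S'(y)-\Delta g_*(y)$, and the claim follows from \eqref{eq:gstar} by adding \eqref{eq:tel} for the two hubs.

Let $\Gamma(y)$ be the expected number of visits to $(-\infty,0]$ of the random walk with steps $\xi$ started at $y$. The steps are bounded and $\E\xi>0$, so $\Gamma$ is finite and $\Gamma(y)\to0$ as $y\to\infty$. Since $\Gamma(y)=\ind{y\le0}+\E\Gamma(y+\xi)$, induction gives $\Sigma\le C\Gamma$ for every iterate. By \eqref{eq:Sigma}, every $y$ with $0<y\le t_k$ then satisfies $\gamma\le C\Gamma(y)$. This bounds $t_k$.
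\end{proof}

\subsection{Structure of the Optimal Policy}

\begin{theorem}\label{thm:suff}
In types $N$ and $W$, each discounted cost problem and the average cost problem have an optimal stationary policy given by the rule of Proposition~\ref{prop:rule}, with finite thresholds.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pres}, the rules met in value iteration belong to a finite set that does not depend on $\theta$. For fixed $\theta$, one of them occurs infinitely often. Passing to the limit shows that it attains the minimum in $L^\theta J$, so it is optimal. By finiteness again, one such policy $\pi^*$ is optimal for all the terms of a sequence $\theta_j\to1$.

Run $\pi^*$ from any state, and let $Z_n$ be the value of $y_k^-$ after the matching of slot $n$. Since $y_k'\ge\min(y_k,0)$, we have $Z_{n+1}\le(Z_n-\xi(n+1))^+$. Thus $Z_n$ is dominated by a reflected random walk with bounded steps and negative drift, and $\sup_n\E Z_n^2<\infty$. After the matching, a hub holds at most $\max(t_k,\tilde Z_n)$ items, and its leaves together hold at most $Z_n$ items more than the hub. The middle node holds no more than the two hubs together. Hence the queue lengths have uniformly bounded second moments.

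The Ces\`aro averages of the laws of a countable Markov chain converge pointwise. By the moment bound, their limit is an invariant probability and the Ces\`aro averages of the expected costs converge to a finite limit. For any policy $\pi$, the Abelian inequality for nonnegative sequences now gives
\[
g^\pi(x)\ge\limsup_j(1-\theta_j)v^\pi_{\theta_j}(x)\ge\lim_j(1-\theta_j)v^{\pi^*}_{\theta_j}(x)=g^{\pi^*}(x).\qedhere
\]
\end{proof}

On the $W$-shaped graph we have $k=l=1$. The rule matches all it can on $(d_1,s_1)$ and $(d_3,s_2)$, and then matches $d_2$ with each $s_j$ above a constant threshold. This is the policy conjectured in \cite[Section 6]{CDB}.

\begin{remark}
The proof does not use the product form of the arrivals. It applies to any bounded i.i.d.\ batches with as many demand items as supply items, provided that $\E\xi>0$ and $\E\tilde\xi>0$.
\end{remark}

\subsection{Computing the Optimal Thresholds}

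\begin{proposition}
Consider the $W$-shaped graph under the rule above, with thresholds $\tau_1,\tau_2\in\N$ at $s_1,s_2$. Let $T=\tau_1+\tau_2+1$ and, for $\{i,j\}=\{1,2\}$,
\[
\rho_1=\frac{\alpha_1\beta_2}{(1-\alpha_1)\beta_1},\qquad
\rho_2=\frac{\alpha_3\beta_1}{(1-\alpha_3)\beta_2},\qquad
\nu_i=\frac{1-\rho_j^T}{(1-\rho_i)(1-\rho_1^T\rho_2^T)}.
\]
The average cost is
\begin{align*}
\E c(A)&+(c_{s_1}+c_{d_2})(\tau_1-\nu_1\rho_1+\nu_2\rho_2^T)+(c_{s_1}+c_{d_1})\nu_1\rho_1^{\tau_1+1}\\
&+(c_{s_2}+c_{d_2})(\tau_2-\nu_2\rho_2+\nu_1\rho_1^T)+(c_{s_2}+c_{d_3})\nu_2\rho_2^{\tau_2+1}.
\end{align*}
If $c_{d_2}\le\min(c_{d_1},c_{d_3})$, its minimum over $\N^2$ is the optimal average cost among all policies.
\end{proposition}

\begin{proof}
Let $a=x_{s_1}-x_{d_1}$ and $b=x_{s_2}-x_{d_3}$ be taken after the matching, under an invariant law. For $n\le\tau_1$, by \eqref{eq:ab}, the chain enters $\{a<n\}$ only from $a=n$, with probability $\alpha_1\beta_2$. It leaves this set only from $a=n-1$, with probability $(1-\alpha_1)\beta_1$. Hence $\Prob(a\le\tau_1-n)=\pi_1\rho_1^n$ for $n\ge0$, where $\pi_1=\Prob(a\le\tau_1)$. The same holds for $b$.

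For $n>\tau_1$, \eqref{eq:ab} shows that $a=n$ if and only if $b=-n$. So $1-\pi_1=\pi_2\rho_2^T$, and likewise $1-\pi_2=\pi_1\rho_1^T$. This gives $\pi_i=(1-\rho_i)\nu_i$. Therefore $\E a=\tau_1-\nu_1\rho_1+\nu_2\rho_2^T$ and $\E a^-=\nu_1\rho_1^{\tau_1+1}$. The cost after the matching is $(c_{s_1}+c_{d_2})a+(c_{s_1}+c_{d_1})a^-$ plus the symmetric term in $b$. The claims now follow from Theorem~\ref{thm:suff} and the convergence shown in its proof, which holds for any finite thresholds.
\end{proof}

\section{General Matching Graphs}\label{sec:general}

We now prove the converse. We first show that every remaining model contains one of four small configurations. We then show that each of them rules out a bounded number of tests.

\subsection{Obstructions}

\begin{definition}[Obstructions]
The first three obstructions consist of an induced path $s'-d-s-d'$ and a further node $d^*$ on the side of $d$, with cost $c_*$, such that one of the following holds.
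\begin{itemize}
\item[(O1)] $d^*$ is adjacent to neither $s$ nor $s'$.
\item[(O2)] $d^*$ is adjacent to $s$ but not to $s'$, and $(c_d-c_*)(c_{d'}-c_*)>(c_s+c_*)(c_{s'}+c_*)$.
\item[(O3)] $d^*$ is adjacent to $s'$, and $c_*<c_d$.
\end{itemize}
The roles of demand and supply may be exchanged. The last obstruction has six nodes.
\begin{itemize}
\item[(O4)] The nodes $d_0,d_1,d_2$ have equal costs, and so do $s_0,s_1,s_2$. The pairs $(d_i,s_j)$ with $i\ne j$ are edges, while $(d_1,s_1)$ and $(d_2,s_2)$ are not. The pair $(d_0,s_0)$ may or may not be an edge.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:graph}
If $(G,c)$ contains no obstruction, then statement (a) of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
Since (O1) is absent, two nodes on the same side of $\bar G$ cannot have both a common neighbor and a common non-neighbor on the other side. Suppose that a node $d$ of $\bar G$ has a set $Z$ of at least two non-neighbors on the other side. No two nodes of $Z$ have a common neighbor. So every other node on the side of $d$ misses some node of $Z$, and therefore has no common neighbor with $d$. Then $d$ and its neighbors form a component of $\bar G$ that avoids $Z$, which is impossible. Thus the missing edges of $\bar G$ are pairwise disjoint.

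Since (O3) is absent, we also have the following property.
\begin{itemize}
\item[($*$)] The second node of an induced path on four nodes is a cheapest neighbor of the first node.
\end{itemize}

Suppose that both sides of $\bar G$ have at least three nodes. On each side, at most one node is adjacent to the whole other side. So there are two missing edges $(d_1,s_1)$ and $(d_2,s_2)$. With any further nodes $d_0,s_0$, they form the graph of (O4). Applying ($*$) to $s_1-d_2-s_0-d_1$ and to $s_1-d_0-s_2-d_1$ gives $c_{d_2}=c_{d_0}$. By symmetry the costs of these six nodes are constant on each side, so (O4) is present. This is a contradiction.

Hence one side of $\bar G$ has at most two nodes. A connected graph without twins that has this property is a path on two, four or five nodes. In the first case $G$ is complete. In the other two cases, ($*$) shows that the cost is constant on each inner group. For five nodes, ($*$) applied to $H-M-\tilde H-\tilde P$ and to its mirror image gives type $W$. For four nodes, suppose that the first inequality in \eqref{eq:N} fails. Then $p<\bar p$, and we obtain (O2) by taking $d^*$ cheapest in $P$, $d'$ most expensive in $P$, and $s'$ cheapest in $R$. The second inequality is symmetric.
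\end{proof}

\subsection{Curved Boundaries}

Each obstruction has four \emph{active} nodes: $d,d',s,s'$ in (O1)--(O3), and $d_1,d_2,s_1,s_2$ in (O4). They are the endpoints of two disjoint edges. The \emph{critical rates} give probability $1/2$ to each active node and $0$ to all the other nodes. For $\eps>0$, define $\omega$ and the discount factor $\theta$ by
\begin{equation}\label{eq:eps}
\omega=2\cosh\eps-2=4(1-\theta)/\theta .
\end{equation}

\begin{proposition}\label{prop:curve}
Consider an obstruction with its critical rates. There are a linear map $\iota:\mathbb R^2\to\mathbb R^{\mathcal D\cup\mathcal S}$, a continuous function $f$ on a nondegenerate interval, and a sequence $\eps\to0$ with the following properties. The function $f$ is not affine on any subinterval. Every point of its graph is the limit of $\eps w_\eps$ and of $\eps w_\eps'$, where $w_\eps,w'_\eps\in\Z^2$ and, for small $\eps$,
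\begin{itemize}
\item $\iota(w_\eps)$ is a state at which waiting is the only optimal action;
\item $\iota(w_\eps')$ is a state at which waiting is not optimal.
\end{itemize}
\end{proposition}

\begin{proof}
Under the critical rates, the arrivals drive a one-dimensional random walk, and the items at the inactive nodes form a stock that is never replenished. The function $f$ describes how the threshold of the walk depends on this stock. It is obtained in Appendix~\ref{app:A} for (O1)--(O3) and in Appendix~\ref{app:B} for (O4).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

On a complete graph, zero thresholds empty the system in every slot, which is optimal. Together with Theorem~\ref{thm:suff}, this shows that (a) implies (b). Since a threshold rule uses $|\mathcal D|+|\mathcal S|+|\mathcal E|$ tests, (b) implies (c).

Suppose that (c) holds and (a) fails. By Lemma~\ref{lem:graph} there is an obstruction, to which we apply Proposition~\ref{prop:curve}. Since $G$ is connected, the marginals of any positive probability on $\mathcal E$ are stable rates. The critical rates are the marginals of a probability on two edges, so they are a limit of stable rates.

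Fix $\eps$. There are finitely many states $\iota(w)$ with $w\in\Z^2$ and $|w|\le\eps^{-2}$. By the continuity of $J$, we can choose stable rates such that, at these states, every action that is optimal for them is also optimal for the critical rates. Take the $K$ tests given by (c) for these stable rates, and compose them with $\iota(\cdot/\eps)$. We obtain $K$ affine functions on $\mathbb R^2$. Normalize those that are not identically zero so that their coefficient vectors have norm one.

Along a subsequence, each of the $K$ functions is always zero or converges to a nonzero affine function. Suppose that none of these limits vanishes at some point of the graph of $f$. For small $\eps$, all the tests then have the same signs at $\iota(w_\eps)$ and at $\iota(w_\eps')$. But the policy waits at the first state and not at the second. So the graph of $f$ is covered by at most $K$ lines. By Baire's theorem, $f$ is affine on a subinterval, which is a contradiction.\qed

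\section{Conclusion}\label{sec:conclusion}

We have determined the graphs and costs for which constant thresholds are optimal for all stable rates and all discount factors. In particular, the conjecture of \cite{CDB} on the $W$-shaped graph is true, and its cost assumption cannot be weakened if the conclusion is to hold for all these parameters.

The optimality of the thresholds is proved for both criteria. The converse is proved through the discounted problem, with rates near the boundary of the stability region and discount factors near one. It does not exclude that thresholds are optimal in other models for particular parameters. We do not know whether the average cost criterion alone gives the same classification.

\appendix

\section{Proof of Proposition~\ref{prop:curve} for (O1)--(O3)}\label{app:A}

In both appendices, $\eps$ is small and the constants in $O(\cdot)$ depend only on the costs. We use relaxed control problems on two coordinates, with a cost $h\le c$. An arrival moves one coordinate by $+1$, $0$ or $-1$, with probabilities $1/4$, $1/2$, $1/4$, and leaves the other unchanged. Let $\hat J$ be the optimal discounted cost of the relaxation, and let $V=(1-\theta)\hat J$. Let $\Delta^2$ be the centered second difference in the moving coordinate, and put
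\[
\cL=I-\omega^{-1}\Delta^2,\qquad \sigma=h-\cL V .
\]
By \eqref{eq:eps}, $\sigma=h+\theta\E\hat J(\cdot+A)-\hat J$. So $\sigma\ge0$, and $\sigma=0$ exactly where waiting is optimal in the relaxation. The solutions of $\cL\phi=0$ are the combinations of $e^{\eps y}$ and $e^{-\eps y}$.

Once Lemma~\ref{lem:relax} gives $\hat J\le J$ and $\hat J(x)=J(x)$, two conclusions follow for the matching model. If $\sigma>0$ at $x$, waiting is not optimal at $x$. If every nonzero matching at $x$ strictly increases $V$, waiting is the only optimal action at $x$.

\subsection{Two relaxations}

Consider the states supported on $d,d',s,s',d^*$. Let $y=x_s-x_{d'}$ and $B=x_{d^*}$, so that $x_d-x_{s'}=y-B$. Arrivals move $y$. Matchings on $(d,s')$ and $(d',s)$ do not change $(y,B)$. A matching on $(d,s)$, $(d^*,s')$ or $(d^*,s)$ subtracts $(1,0)$, $(0,1)$ or $(1,1)$ respectively. We take
\[
h(y,B)=c_sy^++c_{d'}y^-+c_d(y-B)^++c_{s'}(y-B)^-+c_*B,
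\]
which is the cost of the state left by matching all that is possible on $(d,s')$ and $(d',s)$. For $y\ge B$, this state has $x_s=y$, $x_d=y-B$, $x_{d^*}=B$ and no other items. These formulas define $\iota(B,y)$. Put
\[
\chi=c_d+c_s,\quad\zeta=c_d+c_{s'},\quad\zeta'=c_s+c_{d'},\quad\delta=c_d-c_*,\quad\eta=\zeta-\delta>0 .
\]
The backward differences of $h$ are
\[
\Delta_yh=\chi-\zeta\ind{y\le B}-\zeta'\ind{y\le0},\qquad\Delta_Bh=\eta-\zeta\ind{y\ge B}.
\]

In the \emph{frozen} relaxation, the controller may decrease $y$ at will and $B$ is fixed. In the \emph{free} relaxation, it may also decrease $B$ at will, down to $0$. In both cases put $\varphi=\Delta_yV$ and $\psi=\Delta_BV$. Then $\varphi\le0$. Translating a policy by one unit in $y$ shows that $\varphi$ is bounded.

A function $F$ on $\Z^n$, possibly taking the value $+\infty$, is $L^\natural$-convex if $(p,t)\mapsto F(p-t\mathbf 1)$ is submodular. Convex functions of one coordinate, or of a difference of two coordinates, have this property. It is preserved by translations, nonnegative combinations, partial minimization and pointwise limits \cite[Chapter 7]{Mur}. The cost $h$ and the constraints of both relaxations are built from such functions. By value iteration, $V$ is therefore $L^\natural$-convex on $\Z\times\N$. Wherever the terms are defined, this gives
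\begin{equation}\label{eq:Lnat}
\begin{gathered}
\varphi(y-1,B-1)\le\varphi(y,B)\le\varphi(y,B-1),\\
\psi(y-1,B-1)\le\psi(y,B)\le\psi(y-1,B).
\end{gathered}
\end{equation}
In particular, $V$ is convex in each variable.

Let $R_B=\sup\{y:\varphi(y,B)<0\}$. We omit $B$ from the notation when it is fixed. We have
\begin{equation}\label{eq:phi}
\cL\varphi(y)=\Delta_yh(y)-\sigma(y)+\sigma(y-1).
\end{equation}
If $R$ is finite and $\sigma(R)=0$, it follows that
\begin{equation}\label{eq:fit}
0<-\varphi(R)/\omega=\cL\varphi(R+1)\le\Delta_yh(R+1)\le\chi .
\end{equation}

\begin{lemma}\label{lem:right}
In either relaxation, suppose that $B<R=O(1/\eps)$ and that $\sigma=0$ on $[B,R]$. Then $\sigma(R+2)>0$, and
\begin{equation}\label{eq:profile}
V(y,B)-h(y,B)=\frac{\chi}{\eps}\sinh\eps(R_B-y)+O(1)\qquad\text{for }B\le y\le R_B .
\end{equation}
\end{lemma}

\begin{proof}
Since $\cL\varphi(R+2)=0$, \eqref{eq:phi} gives $\sigma(R+2)\ge\chi$. The cost $h$ is affine for $y\ge B$, so $U=V-h$ satisfies $\cL U=0$ on $(B,R]$. Moreover, $U(R)=-\varphi(R)/\omega=O(1)$ by \eqref{eq:fit}, and $U(R+1)=U(R)-\chi$. Now substitute these values in
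\[
U(y)\sinh\eps=U(R)\sinh\eps(R+1-y)-U(R+1)\sinh\eps(R-y).\qedhere
\]
\end{proof}

\subsection{Obstructions (O1) and (O2)}

We use the frozen relaxation, in which $\sigma=0$ for $y\le R$. We have $R>-\infty$, because $V\to\infty$ as $y\to-\infty$. We also have $R<\infty$. Otherwise $\cL\varphi=\chi$ for all large $y$, whereas $\varphi$ converges to a nonpositive limit.

The operator $\cL$ is symmetric and annihilates $e^{\eps y}$, while $\varphi$ is bounded and vanishes above $R$. Hence $\sum_ye^{\eps y}\cL\varphi(y)=0$. By \eqref{eq:phi} and \eqref{eq:fit},
\[
\sum_{y\le R}e^{\eps y}\Delta_yh(y)<0\le\sum_{y\le R+1}e^{\eps y}\Delta_yh(y).
\]
These partial sums change sign only once, since $\Delta_yh$ is nondecreasing. For $n\ge B$, the sum up to $n$ is $(\chi e^{\eps n}-\zeta e^{\eps B}-\zeta')/(1-e^{-\eps})$. Let
\[
f_0(b)=\log\frac{\zeta e^b+\zeta'}{\chi}.
\]
This function is increasing and strictly convex, and $f_0(0)>0$. Fix $b_0$ with $0<2b_0<f_0(0)$. We have shown that
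\begin{equation}\label{eq:frozen}
\eps R_B<f_0(\eps B)\le\eps(R_B+1)\qquad\text{for }\eps B\le2b_0 .
\end{equation}
In particular, $R_B>B$ in this range.

In case (O1), no matching decreases $V$. In case (O2), we must also consider the edge $(d^*,s)$. By \eqref{eq:Lnat}, $V(y,B)-V(y-1,B-1)$ is nondecreasing in $y$. It is therefore at most $M_B-M_{B-1}$, where $M_B=\lim_{y\to\infty}V(y,B)=V(R_B,B)$. The sequence $M_B$ is convex. By \eqref{eq:profile} and \eqref{eq:frozen},
\[
\eps M_B=\mu(\eps B)+O(\eps)\quad\text{for }\eps B\le2b_0,\qquad\text{where }\mu(b)=\chi f_0(b)-\delta b .
\]
The inequality in (O2) is equivalent to $\delta(\zeta+\zeta')>\chi\zeta$, that is, to $\mu'(0)<0$. Decrease $b_0$ so that $\mu$ is strictly decreasing on $[0,2b_0]$. Then $M_{\lceil b_0/\eps\rceil}>M_{\lfloor2b_0/\eps\rfloor}$ for small $\eps$, and convexity gives $M_B<M_{B-1}$ for $0<\eps B\le b_0$. In this range, a matching on $(d^*,s)$ strictly increases $V$.

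In both cases, the inequality of Lemma~\ref{lem:relax} therefore holds on the states with $\eps B\le b_0$. Equality is attained by matching all that is possible on $(d,s')$ and $(d',s)$, and then $(y-R_B)^+$ pairs on $(d,s)$. This is feasible because $R_B>B$. So $\hat J=J$ on these states. Waiting is the only optimal action at $\iota(B,R_B)$, and by Lemma~\ref{lem:right} it is not optimal at $\iota(B,R_B+2)$. The proposition holds with $f=f_0$ on $[0,b_0]$.

\subsection{Obstruction (O3)}

Here $0<\delta<\chi$. We use the free relaxation, with $\eps B\le b_0$ and $0<2b_0<f_0(0)$. At $B=0$ it coincides with the frozen one, so $\eps R_0\to f_0(0)$. We have $-\delta\le\psi\le0$. For the lower bound, replace the stock $B(n)$ of a policy started at $(y,B)$ by $\min(B(n),B-1)$; this adds at most $\delta$ to the cost of each slot.

Let $\ell_B=\inf\{y:\psi(y,B)<0\}$ and $\ell_0=-\infty$. By \eqref{eq:Lnat},
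\[
R_{B-1}\le R_B\le R_{B-1}+1,\qquad\ell_B\ge\ell_{B-1}+1 .
\]
In particular, $B<R_0\le R_B=O(1/\eps)$. On $[\ell_B,R_B]$, every move strictly increases $V$, so $\sigma(\cdot,B)=0$ there.

We claim that $\ell_B\le B$. If this holds for $B-1$, waiting is optimal at $(B,B-1)$. Waiting at $(B,B)$ costs $\delta$ less in the current slot and no more afterwards. So $\psi(B,B)<0$, and the claim follows by induction.

The relaxation is exact. First match all that is possible on $(d,s')$ and $(d',s)$. If $y>R_B$, match on $(d,s)$ down to $R_B$. As long as $y<\ell_B$, match one pair on $(d^*,s')$, which is possible because $y<B$ and $B\ge1$. These steps preserve $V$ and end at a state with $\sigma=0$ and $c=h$. So $\hat J=J$ by Lemma~\ref{lem:relax}. At $\iota(B,R_B)$ every nonzero matching decreases $y$, so waiting is the only optimal action. At $\iota(B,R_B+2)$, waiting is not optimal.

It remains to study the limit of $\eps R_B$. Let $B\ge1$. For $\ell_B-1\le y\le R_0$ we have $\sigma(y,B-1)=0$, and hence
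\[
\cL\psi(y)=\eta-\zeta\ind{y\ge B}-\sigma(y,B).
\]
On $[\ell_B,B-1]$ this gives $\Delta^2\psi\le-\eta\omega$. Since $\psi$ takes its values in $[-\delta,0]$, we obtain $B-\ell_B=O(1/\eps)$. At $y=\ell_B-1$, the same equation gives $|\psi(\ell_B)|\le\eta\omega$.

Define $k_a(y)=\ind{y\ge a}\big(1-\cosh\eps(y-a+\tfrac12)/\cosh\tfrac\eps2\big)$, so that $\cL k_a=\ind{y\ge a}$. The function $\psi-\eta k_{\ell_B}+\zeta k_B$ is annihilated by $\cL$ on $[\ell_B,R_0]$. It is $0$ at $\ell_B-1$ and $O(\eps^2)$ at $\ell_B$, so it is $O(\eps)$ on this interval. Thus
\begin{equation}\label{eq:psi}
\psi(y,B)+\delta=\zeta\cosh\eps(y-B)-\eta\cosh\eps(y-\ell_B)+O(\eps)\qquad\text{for }B\le y\le R_0 .
\end{equation}

By the theorems of Arzel\`a--Ascoli and Helly, there is a sequence $\eps\to0$ along which $\eps R_{\lfloor b/\eps\rfloor}$ converges uniformly on $[0,b_0]$ to a Lipschitz function $f$, and $\eps\ell_{\lfloor b/\eps\rfloor}$ converges pointwise on $(0,b_0]$ to a bounded function $\ell$. Sum \eqref{eq:psi} over $1\le B\le b/\eps$, multiply by $\eps$, and use \eqref{eq:profile}. For every $u\in(b_0,f(0))$ we get
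\[
\chi\sinh(f(b)-u)-\chi\sinh(f(0)-u)=\int_0^b\big[\zeta\cosh(u-r)-\eta\cosh(u-\ell(r))\big]\,dr .
\]
Identify the coefficients of $e^{-u}$ and $e^{u}$, and differentiate in $b$. For almost every $b$, and for both signs,
\[
\chi f'(b)\,e^{\pm(f(b)-b)}=\zeta-\eta\,e^{\pm(\ell(b)-b)} .
\]
Adding the two equations gives $\chi f'(b)\cosh(f(b)-b)\le\zeta-\eta=\delta$, so $f'\le\delta/\chi<1$. Hence $f(b)-b$, which is positive, is strictly decreasing. Eliminating $\ell$ gives
\[
2\zeta\chi f'(b)\cosh(f(b)-b)=\zeta^2-\eta^2+\chi^2f'(b)^2>0 .
\]
If $f'$ were constant on an interval, then $f(b)-b$ would be constant there too. So $f$ is not affine on any interval.\qed

\section{Proof of Proposition~\ref{prop:curve} for (O4)}\label{app:B}

\subsection{The relaxation}

Consider the states supported on the six nodes. Up to a constant factor, the cost is the number $n$ of demand items. Let $y_i=n-x_{d_i}-x_{s_i}$ for $i=1,2$, and put
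\[
m=y_1+y_2=x_{d_0}+x_{s_0},\qquad z=\tfrac12(y_1-y_2)\in\tfrac m2+\Z .
\]
Arrivals move $z$ and leave $m$ unchanged. No matching increases $y_1$ or $y_2$. In the relaxation, the controller may decrease $y_1$ and $y_2$ at will, subject to $m\ge0$. The cost is $h=\max(y_1,y_2)=m/2+|z|\le n$.

The function $V(m,z)$ is even in $z$, and it is nonincreasing in $y_1$ and in $y_2$. If $z\ge0$, a move that leaves $y_1$ unchanged is no better than waiting. Therefore
\begin{equation}\label{eq:act}
z\ge0\ \text{ and }\ \sigma(m,z)>0\quad\Longrightarrow\quad V(m,z)=V(m-1,z-\tfrac12).
\end{equation}

Let $\kappa_m=1/\sinh\eps$ for even $m$, and $\kappa_m=1/(2\sinh\frac\eps2)$ for odd $m$. A direct computation gives $\cL(h+\kappa_me^{-\eps|z|})=h$. Write
\[
V(m,z)=h+\kappa_me^{-\eps|z|}+a_m\cosh\eps z+D_m(z),
\]
where $a_m$ is chosen so that $D_m$ vanishes at the smallest nonnegative $z\in\frac m2+\Z$. Let $z_m\le\infty$ be the smallest $z\ge0$ with $\sigma(m,z)>0$. The function $D_m$ is even and satisfies $\Delta^2D_m=\omega(D_m+\sigma)$. Hence $D_m\ge0$ everywhere, and $D_m=0$ on $[0,z_m]$. Since $V$ has linear growth, $z_m=\infty$ implies $a_m=0$. In particular, $z_0=\infty$ and $a_0=0$.

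For $m\ge1$ and $z\ge\frac12$, substitution gives
\begin{equation}\label{eq:id}
V(m-1,z-\tfrac12)-V(m,z)=(\Phi_m(z)-a_m)\cosh\eps z+D_{m-1}(z-\tfrac12)-D_m(z),
\end{equation}
where
\begin{gather*}
\Phi_m(z)=a_{m-1}\cosh\tfrac\eps2+r_m-\frac{1+w_m\sinh\eps z}{\cosh\eps z},\\
r_m=\kappa_{m-1}e^{\eps/2}-\kappa_m=\tfrac12+O(\eps),\qquad w_m=r_m+a_{m-1}\sinh\tfrac\eps2 .
\end{gather*}
The left side of \eqref{eq:id} is nonnegative, and it vanishes at $z_m$ by \eqref{eq:act}. So, for lattice points $z$,
\begin{equation}\label{eq:two}
a_m\le\Phi_m(z)\ \text{ if }\tfrac12\le z\le z_{m-1}+\tfrac12,\qquad
a_m\ge\Phi_m(z_m)\ \text{ if }\tfrac12\le z_m<\infty .
\end{equation}
Let $u_m=\arsinh w_m$. As a function of a real variable, $\Phi_m$ is strictly decreasing for $\eps z<u_m$ and strictly increasing for $\eps z>u_m$. Its minimum is $a_{m-1}\cosh\frac\eps2+r_m-\sqrt{1+w_m^2}$.

\subsection{The boundary}

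\begin{lemma}\label{lem:fuel}
For small $\eps$, uniformly in $1\le m\le1/(2\eps)$, we have $w_m\in[\frac15,\frac35]$, $z_m<\infty$, and
\begin{gather}
a_m=\min\Phi_m+O(\eps)=a_{m-1}+\tfrac12-\sqrt{1+w_m^2}+O(\eps),\label{eq:euler}\\
\eps z_m\ge\min_{1\le j\le m}u_j-\eps .\label{eq:zlow}
\end{gather}
\end{lemma}

\begin{proof}
We argue by induction. By \eqref{eq:euler}, $-1\le a_j-a_{j-1}<0$ for $1\le j<m$. Hence, for $j\le m$, we have $w_j=\frac12(1+\eps a_{j-1})+O(\eps)\in[\frac15,\frac35]$ and $u_j\ge u_m-O(\eps)$, with absolute constants.

By \eqref{eq:zlow} for $m-1$, or by $z_0=\infty$, the first part of \eqref{eq:two} applies at a point with $\eps z=u_m+O(\eps)$. This gives the upper bound in \eqref{eq:euler}. In particular $a_m\le a_{m-1}-0.51<0$, so $z_m<\infty$. If $z_m$ were $0$, then \eqref{eq:act} would give $V(m,0)=V(m-1,\frac12)$, that is, $a_m=a_{m-1}-\frac12+O(\eps)$, a contradiction. So the second part of \eqref{eq:two} applies, and it gives the lower bound in \eqref{eq:euler}.

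Suppose that \eqref{eq:zlow} fails. Then $z_m<z_{m-1}$, so $z_m+1\le z_{m-1}+\frac12$. Also $\eps(z_m+1)<u_m$. By \eqref{eq:two}, $a_m\le\Phi_m(z_m+1)<\Phi_m(z_m)\le a_m$, which is impossible.
\end{proof}

By \eqref{eq:two} and \eqref{eq:euler}, $\Phi_m(z_m)\le\min\Phi_m+O(\eps)$. The explicit form of $\Phi_m$ then shows that $\eps z_m-u_m\to0$ uniformly in $m$. Moreover, \eqref{eq:euler} is an Euler scheme, with step $\eps$ and local error $O(\eps^2)$, for the quantity $\frac12(1+\eps a_m)$ and the equation $w'=\frac14-\frac12\sqrt{1+w^2}$, $w(0)=\frac12$. Therefore $u_m-f(\eps m)\to0$ uniformly, where $f=\arsinh w$ solves
\[
f'=\frac1{4\cosh f}-\frac12\quad\text{on }[0,\tfrac12],\qquad\sinh f(0)=\tfrac12 .
\]
The function $f$ is positive and strictly decreasing, so $f'$ is strictly increasing.

\subsection{Return to the matching model}

Let $\mathcal X'$ be the set of states with $m\le1/(2\eps)$ and $|x_{d_0}-x_{s_0}|\le1$. From such a state, first match all that is possible on $(d_1,s_2)$ and $(d_2,s_1)$. This does not change $(y_1,y_2)$. By symmetry, assume that $z\ge0$, so that $y_1\ge\lceil m/2\rceil$. We have
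\[
x_{s_2}-x_{d_1}=y_1-x_{s_0}\ge0,\qquad x_{d_2}-x_{s_1}=y_1-x_{d_0}\ge0 .
\]
So now $x_{d_1}=x_{s_1}=0$ and $n=h$.

If $\sigma>0$, then $m\ge1$, and $z>0$ by Lemma~\ref{lem:fuel}. Match one pair on $(d_0,s_2)$ if $x_{d_0}\ge x_{s_0}$, and one pair on $(d_2,s_0)$ otherwise. This is feasible because $y_1>m/2$. It decreases only $y_1$, keeps the state in $\mathcal X'$, and preserves $V$ by \eqref{eq:act}. Repeating this step leads to a state with $\sigma=0$ and $n=h$. By Lemma~\ref{lem:relax}, $\hat J=J$ on $\mathcal X'$.

Define $\iota(m,z)$ by $x_{d_0}=x_{s_0}=m/2$ and $x_{d_2}=x_{s_2}=z$, with no other items. Let $m$ be even, with $2\le m\le1/(2\eps)$. Waiting is not optimal at $\iota(m,z_m)$. Now take an integer $z$ with $\eps z=u_m-\eps^{1/4}+O(\eps)$. Since $\eps z_m\ge u_m-O(\eps)$, we have $D_m(z)=0$. The minimum of $\Phi_m$ is nondegenerate in the variable $\eps z$, so $\Phi_m(z)-\min\Phi_m$ is at least a positive constant times $\eps^{1/2}$. By \eqref{eq:euler} and \eqref{eq:id}, $V(m-1,z-\frac12)>V(m,z)$. Every nonzero matching at $\iota(m,z)$ decreases $y_1$, so waiting is the only optimal action there. The proposition holds with the function $f$ above.\qed

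\end{document}
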